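\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tol}{\mathfrak t}
\newcommand{\gen}{\mathfrak g}
\newcommand{\mon}{\mathfrak m}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Asymptotic normality of monochromatic triangle counts in the presence of an influential edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

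\begin{document}
\maketitle

\begin{abstract}
Mani and Mikulincer conjectured that an influential pair of vertices prevents a monochromatic subgraph count in a random $2$-coloring from being asymptotically normal. We disprove the conjecture, already for triangles. The same graphs show that asymptotic normality is not monotone in the number of colors. The proof constructs an infinite ferromagnetic spin system whose partition function is exactly Gaussian.
\end{abstract}

\section{Introduction}

Color the vertices of a graph $G$ independently and uniformly with $c$ colors, and let $T(H,G)$ count the monochromatic copies of a fixed connected graph $H$. Along a sequence of graphs, the fourth moment decides whether this count is asymptotically normal when $H$ is an edge \cite{BDM}, when $H$ is a triangle and $c\ge5$ \cite{BFY}, and for every $H$ when $c\ge30$ \cite{DHM}. With two colors it does not.

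Mani and Mikulincer \cite{MM} traced the failure to \emph{influential pairs}: two vertices that lie together in as many copies of $H$ as a constant multiple of the standard deviation. Without such pairs the fourth-moment theorem holds. The colors of an influential pair make a macroscopic, two-valued contribution to the count, and for a sum of independent terms Cram\'er's theorem would then rule out a Gaussian limit. This leads to the question left open in \cite{MM}:

\begin{center}
\emph{Does an influential pair always destroy the central limit theorem?}
\end{center}

We show that it does not. Our contributions are the following.
\begin{enumerate}
\item We construct graphs with an influential edge whose monochromatic triangle counts are asymptotically normal. This refutes \cite[Conjecture 1.5]{MM}.
\item For the same graphs normality fails with any $c\ge3$ colors. This answers \cite[Question 1.6]{MM} in the negative.
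\item We give a method for removing all the complex zeros of a partition function using only nonnegative pair couplings of finite total variance.
\end{enumerate}

\subsection{Setup and Main Results}
Let $Z(H,G)$ be $T(H,G)$ centered and divided by its standard deviation $\sigma_H(G)$. Write $D_e(\triangle,G)$ for the number of triangles containing the edge $e$. For two colors $x_u\in\{\pm1\}$,
\begin{equation}\label{eq:quad}
4\big(T(\triangle,G)-\EE T(\triangle,G)\big)=\sum_{uv\in E(G)}D_{uv}(\triangle,G)\,x_ux_v .
\end{equation}

\begin{thm}\label{thm:main}
There are $\delta>0$, graphs $G_k$ and edges $e_k\in E(G_k)$ such that, with two colors,
$$D_{e_k}(\triangle,G_k)\ge\delta\,\sigma_\triangle(G_k)\quad\text{for all }k,\qquad\text{and}\qquad Z(\triangle,G_k)\xrightarrow{\text{in law}}\mathcal N(0,1).$$
\end{thm}

For triangles, \cite[Theorem 1.3]{MM} proves the conjecture when the number of influential vertices is bounded. That hypothesis was regarded as technical, but by Theorem \ref{thm:main} it cannot be dropped. By \eqref{eq:quad}, we also obtain quadratic Rademacher forms with nonnegative coefficients that converge to a Gaussian while one coefficient stays bounded away from zero.

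\begin{cor}\label{cor:colors}
For the graphs of Theorem \ref{thm:main} and every fixed $c\ge3$, the count $Z(\triangle,G_k)$ in a uniform $c$-coloring is not asymptotically normal.
\end{cor}

\paragraph{\bf A partition function without zeros.}
Put $\ch s=\cosh\sqrt s$. A \emph{network} is a countable family of independent uniform spins $x_u\in\{\pm1\}$, together with summable families of couplings $a_{uv},c_{uv}\ge0$. Its partition function is the entire function
$$M(s)=\EE\prod_{\{u,v\}}\Big(\ch(a_{uv}s)\,\ind_{x_u=x_v}+e^{-c_{uv}s}\,\ind_{x_u\ne x_v}\Big).$$
Theorem \ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:network}
There is a network with $M\equiv1$ in which some $a_{uv}$ is positive.
\end{thm}

\paragraph{\bf Outline of the proof.}
In Section \ref{sec:base} we build a network of independent pieces. Its partition function $P$ is close to $1$ on a region $\Omega$ containing the origin and the positive axis, and its zeros lie in the complement $K$. Some of the pieces are long chains, called amplifiers, whose end-to-end correlation is exponentially large at complex $s\in K$. An exponentially weak coupling to the end of such a chain can therefore change the partition function by its own order of magnitude on $K$, with little effect inside $\Omega$. In Section \ref{sec:division} we divide $1-P$ among the amplifiers. In Section \ref{sec:wiring} we realize the quotients by nonnegative couplings. In Section \ref{sec:fixed} a fixed-point argument removes the remaining error. The construction is not explicit, and we make no attempt to estimate $\delta$.

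\subsection{Related Works}
The limits of quadratic forms with $\{0,1\}$ coefficients were classified in \cite{BDMM}, and those of general polynomials of bounded degree in \cite{HMP}. Gaussian mixtures whose variance is a quadratic form in finitely or infinitely many spins appear in \cite{BDMM}, and the limit object behind our networks is of this kind, with a random mean as well. Small influences are a standard hypothesis in fourth-moment theorems for discrete chaoses \cite{dJ,DK}. The examples of \cite{BFY,DK,MM} show that without this hypothesis four, or even six, moments can be Gaussian while the limit is not. In our example the limit itself is Gaussian. For monochromatic edges under biased colorings, see \cite{A+}.

Section \ref{sec:division} adapts the Koszul-complex method from H\"ormander's work on the corona problem \cite{H67}. The boundary layer of Section \ref{sec:base} is an instance of classical balayage. The graph pieces used to realize a network are the pyramids and paired triangles of \cite{BFY,MM}.

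\section{Preliminaries}

\subsection*{Notation}
We write $\br s=1+|s|$, $x_-=\max(-x,0)$, and $K(r,\phi)=\{|s|\ge r,\ |\arg s|\ge\phi\}$. A function is \emph{real} if $f(\bar s)=\overline{f(s)}$. Relative distances near $s$ are measured in units of $\br s$. Densities on scales $r$ are taken with respect to $dr/r$. We fix a root spin $x_0=1$, which does not change $M$.

We use three standard results.
\begin{itemize}
\item \emph{H\"ormander's theorem} \cite[Theorem 4.4.2]{Hbook}. If $\Theta$ is subharmonic on $\CC$, then $\dbar v=f$ has a solution with $\int|v|^2e^{-2\Theta}(1+|s|^2)^{-2}\le\int|f|^2e^{-2\Theta}$.
\item \emph{Fan's theorem} \cite{Fan}. A correspondence from a nonempty compact convex subset of a locally convex space to itself, with closed graph and nonempty convex values, has a fixed point.
\item \emph{Dugundji's theorem} \cite{Dug}. A nonempty closed convex subset of a Fr\'echet space is a continuous retract of that space.
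\end{itemize}

\subsection{From Networks to Graphs}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:network}]
Keep finitely many couplings, including a fixed positive $a_{uv}$, and make each spin involved a vertex. For each retained $a_{uv}$, add a vertex $y$ adjacent to $u$ and $v$. Put each of the edges $yu,yv$ in $\lfloor k\sqrt{a_{uv}}/2\rfloor$ triangles with new third vertices. For each retained $c_{uv}$, add $\lfloor k^2c_{uv}/2\rfloor$ vertices $w$ adjacent to $u$ and $v$, and put each of $wu,wv$ in one triangle with a new third vertex. There are no other triangles.

Divide \eqref{eq:quad} by $k$ and condition on the spins and the $y$'s. As $k\to\infty$, the classical central limit theorem gives a Gaussian limit with mean $\sum\frac12\sqrt{a_{uv}}\,x_y(x_u+x_v)$ and variance $2\sum c_{uv}(1+\ind_{x_u=x_v})$. The unconditional limit has moment generating function $e^{2t^2\sum c_{uv}}M^{\rm fin}(t^2)$, where $M^{\rm fin}$ belongs to the truncated network. The variances converge too.

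Summability gives $M^{\rm fin}\to M\equiv1$ locally uniformly as the truncation is removed. A diagonal sequence is therefore asymptotically normal with $\sigma_\triangle\asymp k$, and the edge $yu$ of the fixed coupling has $D_{yu}\asymp k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:colors}]
Identify the colors with $\mathbb Z/c\mathbb Z$. The count has nonnegative Fourier coefficients, and each nontrivial character of $x_u-x_v$ has coefficient $D_{uv}/c^2$. Hence the third central moment is at least $(c-1)(c-2)c^{-6}D_{e_k}^3$. The variance is $O(\sum_eD_e^2)=O(D_{e_k}^2)$. So the normalized third moment stays away from $0$. By hypercontractivity \cite[Chapter 10]{OD} the fourth moments are bounded, which excludes a Gaussian limit.
\end{proof}

\subsection{Gadgets and Their Zeros}
A \emph{gadget} joins two spins, with weight $f_+$ if they agree and $f_-$ otherwise. We use two kinds:
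\begin{align*}
\text{left gadgets:}&\quad f_+=\ch(as),& f_-&=e^{-cs};\\
\text{right gadgets:}&\quad f_+=\tfrac12(1+e^{-2c's}),& f_-&=e^{-(c+c')s},\qquad 0\le c'\le c.
\end{align*}
A right gadget is a coupling $c$ in parallel with a path of two couplings $c'$ through an inner spin. An \emph{A-edge} is a left gadget with $c=0$, and a \emph{V-edge} is one with $a=0$. The \emph{capacity} of a gadget is $c$ or $c+c'$. Put
$$g=\tfrac12(f_++f_-),\qquad \hat g=g/f_-,\qquad w=(f_+-f_-)/(f_++f_-).$$
A gadget joining the root to a new spin multiplies $M$ by $g$. Let $z_0,z_1,\dots$ be the zeros of $g$ in the closed upper half-plane, by increasing modulus. We call $z_0$ the \emph{first zero} and $|z_0|$ the \emph{scale}. A \emph{shape} is a gadget up to dilation of $s$.

\begin{lemma}\label{lem:zeros}
Every $z$ with $\arg z\in[71^\circ,180^\circ]$ is the first zero of a gadget $g_z$. Its parameters are H\"older in $z$, and its shape is piecewise monotone in $\arg z$. For $k\ge1$ we have $|z_k|\ge(1+0.56k)|z_0|$ and $\arg z_k>75.9^\circ$. For left gadgets, $|z_k|\ge(k+1)|z_0|$ and $\Re z_k\le0$.
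\end{lemma}

\begin{proof}
After dilation, a right gadget has the zeros of $2+e^s+e^{qs}$, where $q=(c-c')/(c+c')$. Write $s=x+iy$. There are no zeros with $x<0$. There are none with $\cos y\ge0$, since then $|2+e^s|>\max(1,e^x)$. Also
\begin{equation}\label{eq:nocancel}
|1+e^{-(1-q)s}|\gtrsim1/|s|\qquad(x\ge1),
\end{equation}
so zeros cannot escape as $q$ varies. As for $q=0$, each strip $|y-(2k+1)\pi|<\pi/2$ thus contains exactly one zero.

Suppose $k\ge1$ and $x\ge y/4$. Then $|1+e^{-(1-q)s}|=2e^{-x}<0.29$. This forces $(1-q)y>\pi/2$, so $|e^{-(1-q)s}|<0.68$, a contradiction. Hence $\arg z_k>75.9^\circ$.

As $q$ goes from $0$ to $1$, $\arg z_0$ goes from $\arctan(\pi/\log3)<71^\circ$ to $90^\circ$. It is strictly monotone. Indeed, the map $(c,c')\mapsto z_0$ can be singular only if $e^s$ and $e^{qs}$ are both real, which forces $q\in\{0,1\}$. If $\arg z_0\ge71^\circ$, then $|z_0|<5$, while $|z_k|>2\pi k+\pi/2$.

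For a left gadget with $a,c>0$, put
$$B(s)=cs+\log\ch(as)=cs+\sum_{j\ge0}\log\Big(1+\frac{as}{\pi^2(j+\frac12)^2}\Big).$$
On the upper half-plane $\Im B>0$ and $\Im B'<0$, so $B$ is injective there. The zeros solve $B(z_k)=(2k+1)\pi i$, and they have $\Re z_k\le0$ because $|\ch s|\ge1$ when $\Re s\ge0$. For fixed $s$, $\Im(B(s)/s)$ is strictly monotone in $a$. So $\arg z_0$ moves monotonically from $90^\circ$ to $180^\circ$ as $a/c$ goes from $0$ to $\infty$.

Take $a=1$. Write $\sqrt s=t=x+iu$ and $\log\cosh t=L+i\alpha$. Then $\alpha$ lies in the same quarter-period as $u$, and $\tan\alpha=\tanh x\tan u$. At $z_0$ we have $x\le u<\pi$, and
$$L=(\pi-\alpha)\frac{u^2-x^2}{2xu},\qquad \gamma:=c|z_0|=\sqrt{(\pi-\alpha)^2+L^2}.$$
We claim that $\gamma+|t|/\sqrt2\le3.9$.
\begin{itemize}
\item If $u\ge\pi/2$, then $\alpha\ge u$ and $\log\sinh x\le L\le\pi^2/(8x)$. So $x\le1.8$ and $L\le1.14$. The resulting bound is convex in $u$, and is below $3.8$ at $u=\pi/2$ and $u=\pi$.
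\item If $u\le0.7$, then $L\le x^2/2$ gives $\gamma+u\le3.86$.
\item If $0.7<u<\pi/2$, then $u^2\le x^2+x^3$, so $\tanh x\ge\frac12$ and $\alpha\ge u-0.34$. With $L\le0.92$ we get $\gamma+u\le3.8$.
\end{itemize}
Now let $\rho=|z_k/z_0|$. Taking imaginary parts gives $(2k+\frac12)\pi\le\gamma\rho+|z_0|^{1/2}\sqrt\rho$. If $\rho<k+1$, the right side is at most $3.9(k+1)$, which is too small. H\"older continuity follows from analyticity and monotonicity.
\end{proof}

\begin{lemma}\label{lem:small}
Let $r\ge2$ and $|s|\le r$, and consider gadgets of scale $\asymp1$.
\begin{enumerate}
\item The derivatives of $\hat g(s)$ in $s$ and in the parameters are at most $r^C(1+|\hat g(s)|)$.
\item The parameters with $|\hat g(s)|\le\delta$ are covered by $r^C$ balls of radius $r^C\delta^{c}$.
\item At distance $\varrho\le1$ from the zeros, $|\hat g(s)|\ge(\varrho/r)^C$.
\end{enumerate}
Here $C,c>0$ are absolute.
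\end{lemma}

\begin{proof}
Part (1) is direct, using \eqref{eq:nocancel}. In (2) we may assume that $\delta$ is below a large negative power of $r$.

For left gadgets, the Jacobian of $(a,c)\mapsto B(s)$ has size at least $r^{-C}a|\Im s|$. If $a|\Im s|\ge\delta^{1/10}$, the parameters are therefore close to one of the $O(r)$ exact solutions. If $a\le\delta^{1/20}$, then $e^{cs}\approx-1$ determines $c$ up to $O(r)$ choices. If $|\Im s|\le\delta^{1/20}$, then $s$ is near the negative axis. This forces $c\le r^C\delta^{1/20}$, and $\ch(as)\approx-1$ determines $a$.

For right gadgets, put $p=c+c'$, $X=e^{ps}$ and $Y=e^{(c-c')s}$. On the set in question $X+Y\approx-2$, $\frac12\le|X|,|Y|\le r^C$, and $|\Im s|\gtrsim1$. So $p$ determines $c-c'$ up to $O(r)$ choices, and some branch of $h(p)=\Im\big(s^{-1}\log(-2-e^{ps})\big)$ is $O(\delta)$. Now $h'=2\Im X/|X+2|^2$ and $h''=\Im\big(2sX/(X+2)^2\big)$. Hence $|h'|+|h''|\ge r^{-C}$, which gives (2).

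For (3), apply (2) to dilations. The maximum of $|\hat g|$ on any disc of radius $\varrho$ is then at least $(\varrho/r)^C$. By (1) and Jensen's formula, a disc of radius $r^{-C}$ contains $O(1)$ zeros. Divide them out and apply Harnack's inequality.
\end{proof}

\section{A Network That Is Neutral in a Sector}\label{sec:base}

The \emph{potential} of a measure $\nu$ on gadgets is $\Pot\nu=\int\log g\,d\nu$. Its real part is defined everywhere. Set
$$\Omega^0=\CC\setminus K(0.95,72.5^\circ),\qquad\Omega^+=\CC\setminus K(1.1,74^\circ),\qquad\Omega^{++}=\CC\setminus K(1.2,75^\circ).$$
By Lemma \ref{lem:zeros}, a gadget of scale at least $0.8$ has no zeros in $\Omega^{++}$ except possibly $z_0,\bar z_0$.

\subsection{The Core}
We first find a family of gadgets whose potential is small on $\Omega^0$ and very large outside $\Omega^+$.

\begin{prop}\label{prop:core}
For every large $p_*$ there are finitely many shapes, with first zeros in $K(1,73^\circ)$ and positive densities $O_{p_*}(r^{0.8})$ on the scales $r\ge1$, whose potential $f_c$ satisfies, with $C$ absolute:
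\begin{enumerate}
\item $|f_c|\le C\br s^{1/2}$ on $\Omega^0$, and $\Re f_c\ge-C\br s^{1/2}$ on $\Omega^+$;
\item $\Re f_c\ge1.05^{p_*}\big(|s|^{0.8}+(\Re s)_-\big)$ outside $\Omega^+$.
\end{enumerate}
Moreover, A-edges have density at least $1.05^{p_*}r^{0.8}$ for $r\ge2$.
\end{prop}

\begin{proof}
\textbf{Step 1: homogeneous families.} For a shape with $|z_0|=1$ and $p>1$, put
$$U_g(p,\theta)=\sum_k|z_k|^{-p}\sin\big(p(\theta-\arg z_k)_+\big),\qquad Z_g(p)=\sum_{g(z)=0}(-z)^{-p}=\tfrac2p\,\partial_\theta U_g(p,\pi).$$
Let $\theta_1=73^\circ$. We claim that for each $p\ge1.2$ there is a positive measure $\mu_p$ on shapes with $\arg z_0\in[\theta_1,\pi)$ such that
\begin{equation}\label{eq:homog}
\int U_g(p,\theta)\,d\mu_p\gtrsim\theta-\theta_1\quad(\theta_1\le\theta\le\pi),\qquad\int Z_g(p)\,d\mu_p<0 .
\end{equation}

Put mass $1$ at an angle $\phi$, and density $p$ on the angles in $[\phi+\frac\pi{2p},\pi-\frac\pi{4p}]$. The first zeros contribute a function that rises as $\sin p(\theta-\phi)$ to $1$, stays equal to $1$, and then falls as a cosine. At $\pi$ its value is $1/\sqrt2$ and its derivative is $-p/\sqrt2$. The other zeros contribute nonnegatively on $[\phi,\phi+\pi/p]$. So it suffices that their total weight $\int\sum_{k\ge1}|z_k|^{-p}d\mu_p$ be less than $1/\sqrt2$.
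\begin{itemize}
\item For $p\ge8$, take $\phi=\theta_1$. The weight is at most $1.87p\sum_{k\ge1}(1+0.56k)^{-p}<0.5$. Here the constants in \eqref{eq:homog} are absolute, and the mass is at most $2p$.
\item For $1.9\le p\le8$, take $\phi=\pi/2$. The zeros of the V-edge lie on one ray, so we may rescale its mass to make them act as a single unit mass. The remaining weight is at most $\frac\pi2(p-\frac32)\sum_{k\ge2}k^{-p}<0.62$.
\item For $p\le1.9$, take the V-edge alone.
\end{itemize}
In the last two cases add a small mass of the shape $g_1$ with $\arg z_0=\theta_1$. Its contribution is positive up to $\theta_1+\pi/8>\pi/2$. This proves the claim. By approximation and a partition of unity, we may take $\mu_p$ continuous in $p\le p_*$ and supported on finitely many shapes. On $[0.8,1.6]$ we take it constant, consisting of the V-edge and a small mass of $g_1$.

\textbf{Step 2: neutralizing by A-edges.} On the positive axis, $\log g$ is $O(\min(s,\sqrt s))$. Its Mellin transform $\int_0^\infty\log g(s)\,s^{-p-1}ds$, for $\frac12<\Re p<1$, equals $\pi Z_g(p)/(p\sin\pi p)$. This follows from the Hadamard product, and it continues $Z_g$ to $\Re p>\frac12$ with at most exponential growth in $\Im p$. For the A-edge, $Z_A(p)=2\sum_{k\text{ odd}}k^{-2p}$ has no zeros there. For the V-edge, $Z_g(p)=2\cos(\frac{\pi p}2)\sum_{k\text{ odd}}k^{-p}$ is negative on $(\frac12,2)$. So the second inequality of \eqref{eq:homog} holds for all $p\ge0.8$.

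Let $v$ denote log-scale, and let $\gamma(v)$ be the Gaussian with Laplace transform $e^{p^2}$. Let $a_g(v)$ have Laplace transform $-e^{p^2}Z_g(p)/Z_A(p)$. Then $a_g(v)=O_p(e^{pv})$ for every $p>\frac12$. Shape $g$ with density $\gamma$ and A-edges with density $a_g$ have total potential zero on the positive axis.

Choose a continuous nonincreasing function $p(v)=\tilde p(\eps_0v)$, equal to $p_*$ for $v\le1/\eps_0$ and to $0.8$ for $v\ge2/\eps_0$. Put $E(v)=\exp\int_0^vp$ and $b_g(v)=E(v)e^{-p(v)^2}\mu_{p(v)}(g)$. Give shape $g$ the density $h_g=\gamma*b_g$, and give A-edges the density $\sum_ga_g*b_g$. Since $\log E$ is concave, dominated convergence shows that as $\eps_0\to0$, uniformly in $v$ and in $|y|\le\pi$,
$$h_g(v+iy)=E(v)\big(\mu_{p(v)}(g)e^{ip(v)y}+o(1)\big).$$
In the same way the A-edge density is $E(v)\big(-\int Z_g\,d\mu_{p(v)}/Z_A+o(1)\big)$, with $Z_g,Z_A$ evaluated at $p(v)$. It is therefore positive.

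The real potential at $s=e^{v+i\theta}$, for $0\le\theta\le\pi$, is
$$U=2\pi\sum_g\sum_k\int_0^{(\theta-\arg z_k)_+}\Re h_g(v-\log|z_k|+iy)\,dy .$$
Indeed, both sides have the same Laplacian for $0<\theta<\pi$, and both vanish for $\theta<\theta_1$. We claim that, for small $\eps_0$,
\begin{equation}\label{eq:Ulower}
U\gtrsim_{p_*}E(v)(\theta-\theta_1)_++(\theta-\tfrac\pi2)_+\sum_{k\ge1}E(v-\log k).
\end{equation}
Where $p(v)\ge1.2$, this follows from \eqref{eq:homog} by dominated convergence.

Suppose $p(v)<1.2$, and write $v'=v-\log|z_k|$. For our finitely many shapes, $|z_k|\asymp k$ and $(\theta-\arg z_k)_+\le(\theta-\frac\pi2)_++O(1/k)$. Consider first the terms with $p(v')\le1.5$. Those of the V-edge and of $g_1$ are $\gtrsim E(v')(\theta-\arg z_k)_+$, because $1.5(\pi-\theta_1)<\pi$. Those of the other shapes are $o(1)$ times this. The terms with $p(v')>1.5$ are negligible in total, since $E(v')e^{-v'}$ grows exponentially along the stretch $1.2\le p\le1.5$, whose length tends to infinity. This proves \eqref{eq:Ulower}.

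\textbf{Step 3: truncation.} Discard the scales below $1$. They have mass and capacity $O(1)$. Their potential is $O(\br s^{1/2})$ in $|\arg s|\le72.5^\circ$, and its real part is at most $C(\br s^{1/2}+(\Re s)_-)$ everywhere. Since $U\ge0$, part (1) follows, using the Borel--Carath\'eodory inequality in the unit disc. For $v\le1/\eps_0$ we have $U\gtrsim p_*^{-1}|s|^{p_*}(\theta-\theta_1)_+$, and the A-edge density is $\gtrsim r^{p_*}$. For larger $v$, the factor $e^{(p_*-1)/\eps_0}$ present in $E$ dominates the constant in \eqref{eq:Ulower}. This gives (2) and the last assertion.
\end{proof}

\subsection{The Boundary Layer}
Take a real conformal map of the right half-plane onto the interior of $K(0.8,71^\circ)$, fixing $\infty$. Precompose it with $\xi\mapsto(\xi+\varrho)^{1-\varrho}$ for a small $\varrho$. The result $\omega$ maps onto a domain whose closure $K$ satisfies $K(0.9,72^\circ)\subset K\subset K(0.8,71^\circ)$, and $\omega$ extends conformally across the boundary by a fixed relative width. Put
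$$\Gamma=\partial K,\qquad\Omega=\CC\setminus K,\qquad d(s)=\operatorname{dist}(s,\Gamma)/\br s .$$
Harmonic measure decays at infinity at least like $|s|^{-0.82}$ in $K$, and like $|s|^{-1.2}$ in $\Omega$.

A \emph{layer} is a function $\Xi$ on the upper half of $\Gamma$ that vanishes at the vertex. It describes the gadgets $g_z$ with measure $d\Xi(z)$. Split their potential as $\mathcal P\Xi+\mathcal D\Xi$, where $\mathcal P\Xi=\int\log\big((1-s/z)(1-s/\bar z)\big)\,d\Xi(z)$. Norms below are supremum norms with weight $\br s^\tau$, for $\tau\in[0.56,0.8]$. Functions are real and analytic, and vanish at $0$.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item $\mathcal D$ is bounded from layers to functions on $\Omega^{++}$.
\item There is a linear map $\mathcal B$ with $\mathcal P\mathcal Bf=-f$ on $\Omega$. It is bounded from functions on $\Omega^0$ to layers and their densities. On $K$, the function $\Re(\mathcal P\mathcal Bf+f)$ is $\Re f$ minus the harmonic extension of $\Re f|_\Gamma$.
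\item For each $\eta_0>0$ there is a bounded linear map $\mathcal R$, from functions on $\Omega^{++}$ to signed densities of A-edges on scales $\ge2$, with $\|f+\Pot\mathcal Rf\|_{\Omega^+}\le\eta_0\|f\|_{\Omega^{++}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\Omega^{++}$, the integrand of $\mathcal D$ and its variation over a dyadic piece of $\Gamma$ are both $O(\min(|s/z|,|s/z|^{1/2}))$. Integrate by parts.

(2) Glue $-\Re f$ on $\Omega$ to its harmonic extension to $K$, which exists because $\tau<0.82$. The result is the potential of the jump in its normal derivative. The primitive $\mathcal Bf$ of this jump is a difference of conjugate functions, and the bounds follow from the Poisson formula in the coordinate $\omega^{-1}$. If $f$ is controlled only up to relative distance $\varrho$ beyond $\Gamma$, the same formula loses a factor $O(\log^2(2/\varrho))$ in $\mathcal Bf$, and a further $1/\varrho$ in its density.

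(3) Use the weight $\min(|s|,|s|^{0.52})$ on $\Omega^+$. Let $g^A_y$ be the A-edge of scale $y$. M\"obius inversion gives
$$2\log(1+s/y)=\sum_{k\text{ odd}}\mu(k)\log g^A_{k^2y},$$
and the series converges in this norm. So the closed span of the A-edge potentials with scales $\ge2$ contains $s/(z-s)$ for $z<-2$. By the Hahn--Banach theorem and analytic continuation in $z$, it contains $s/(z-s)$ for all $z\notin\overline{\Omega^+}$. Write $f$ as a Cauchy integral over $\partial K(1.15,74.5^\circ)$. For $|z|\le3$, approximate the kernel uniformly by potentials of smooth compactly supported densities, using compactness. For larger $z$, dilate; this is allowed because $\Omega^+$ is star-shaped. The errors are summable since $0.52<\tau<1$.
\end{proof}

\subsection{Amplifiers}
We now fix the parameters. Choose small absolute constants $c_0\gg\kappa\gg\eps>0$, in this order, and finally a large $N_0$. Define functions of $s$ by
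$$n=N_0\br s^{0.8},\quad N=n^{1-\kappa},\quad\eta=n^{-\kappa/8},\quad\ell_0=n^{1-2\kappa},\quad\ell_1=Nn^{-200\eps}.$$
Since $n\ge N_0$, all constants and powers of $\log n$ are smaller than any fixed power of $n$.

An \emph{amplifier} $\alpha$ is a chain of $N_\alpha$ copies of a gadget $g_{z_\alpha}$, placed in series, from the root to an end spin $e_\alpha$. The number $N_\alpha$ is even. The chain has partition function $C_\alpha=g_{z_\alpha}^{N_\alpha}$, and inserting $e_\alpha$ multiplies this by $w_\alpha^{N_\alpha}$. We attach to it a number $\rho_\alpha\in[c,\frac12]$, and put $\theta_\alpha=\rho_\alpha^{N_\alpha}$ and $\zeta_\alpha=\theta_\alpha w_\alpha^{N_\alpha}$. There are two types: \emph{boundary} amplifiers have $N_\alpha\approx(Nn^{-10\eps})(z_\alpha)$, and \emph{deep} amplifiers have $N_\alpha\approx N(z_\alpha)$.

\begin{lemma}\label{lem:amp}
For any small $\rho_1$ there is $\rho_2>0$, and a family with $O(n^{1.1\eps})$ boundary and $O(1)$ deep amplifiers per dyadic scale, with these properties.
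\begin{enumerate}
\item The $z_\alpha$ lie in $K$, at relative distance $\gtrsim1$ from $\Gamma$ and from the real axis.
\item $|\zeta_\alpha|\le1$ on $\Omega$. On $\Omega^+\cup\{|s|\le1.3|z_\alpha|\}$ we have $|\rho_\alpha w_\alpha|\le\frac12$ outside the discs of relative radius $\rho_1$ about $z_\alpha,\bar z_\alpha$.
\item If $s\in K$ and $d(s)\le\rho_2$, or if $s\in\Omega$ and $d(s)\le3\eta$, then some boundary amplifier has $|\zeta_\alpha(s)|\ge\exp(-CN_\alpha n^{-2.2\eps})$, with $z_\alpha$ or $\bar z_\alpha$ near $s$.
\item If $s\in K$ and $d(s)\ge\rho_2/2$, then some deep amplifier has $|\zeta_\alpha(s)|\ge1$, with $z_\alpha$ or $\bar z_\alpha$ near $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small $\rho_0\ll\rho_1$ and $h\ge\rho_0/2$, take the pole $z=\omega(\rho_0(1+h)+ih)$. Rescale the coordinate $\omega^{-1}$ by $\rho_0(1+h)$. As $\rho_0\to0$, the function $|w|^{-2}$ along $\Gamma$ converges, with its derivatives, to a multiple of one of two models. When $h/\rho_0$ stays bounded, the model is $(1+(y-h')^2)(1+(y+h')^2)$ with $h'=\lim h/\rho_0$, which is strictly convex in $y^2$. Otherwise it is $1+y^2$, after centering.

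So $|w|$ has a unique maximizer on the upper half of $\Gamma$, and this is its maximum over $\overline\Omega$. The maximizer depends continuously on $h$, and it moves from the vertex to infinity. Hence every point of $\Gamma$ is the maximizer for some pole. Use the points of an $n^{-1.1\eps}$-net of $\Gamma$, with $\rho_\alpha=1/\max_{\overline\Omega}|w_\alpha|$. The tangential derivative vanishes at a maximizer, and $|w|$ increases along the inward normal up to a fixed depth. This gives (3).

For (4), take $\rho_\alpha$ to be a sufficiently small constant and the poles to be a sufficiently fine net. Part (2) holds because the other poles of $w_\alpha$ lie outside $\Omega^{++}$ and have modulus at least $1.56|z_\alpha|$.
\end{proof}

Order the amplifiers by $N_\alpha$. Define $R_\alpha$ by $N(R_\alpha)=N_\alpha^{1+100\eps}$, and set
\begin{gather*}
n_\alpha=n(R_\alpha),\quad \ell_\alpha=N_\alpha^{1-2\eps},\quad L_\alpha=\sum_{\beta\le\alpha}\ell_\beta,\quad m_\alpha=\lceil N_\alpha^{1-\eps/2}\rceil,\\
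p_\alpha=2\lceil n_\alpha^{1-3\kappa}\rceil,\quad\lambda_\alpha=n_\alpha^{5\eps},\quad\epsilon_\alpha=n_\alpha^{-100/\eps},\quad v_\alpha(s)=\frac{\tanh(\epsilon_\alpha s)}{2R_\alpha\epsilon_\alpha}.
\end{gather*}
There are at most $N_\alpha^{1.2\eps}$ amplifiers before $\alpha$. Hence $\ell_1(5R_\alpha)\ll\ell_\alpha\le L_\alpha\ll m_\alpha\ll N_\alpha$, each time by a power of $n_\alpha$.

The next polynomial will let us simulate negative couplings. With $\phi=\arg z_\alpha$, let $q(x)=1-2x\cos\phi+x^2$ if $\phi\ge90^\circ$, and $q(x)=1-2x^2\cos2\phi+x^4$ otherwise. It has nonnegative coefficients and vanishes at $e^{\pm i\phi}$. Put
$$Q_\alpha(v)=q\big(2R_\alpha v/|z_\alpha|\big)^{m_\alpha}\sum_{j\le10m_\alpha}v^j .$$
All coefficients of $Q_\alpha$ are nonnegative, and those of degree at most $10m_\alpha$ are at least $1$. Fix $\rho_1$ so small that $|q|\le e^{-2}$ on the discs in Lemma \ref{lem:amp}(2). Outside these discs $|\zeta_\alpha|\le2^{-N_\alpha}$ in the region considered there. Therefore
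\begin{equation}\label{eq:Q}
e^{m_\alpha/2}|\zeta_\alpha Q_\alpha(v_\alpha)|\le e^{-m_\alpha/3}\max(1,|\zeta_\alpha|)\quad\text{on }\Omega^+\cup\{|s|\le1.3|z_\alpha|\},
\end{equation}
as long as $|s|\le1/(n_\alpha\epsilon_\alpha)$. Let $Q^*_\alpha(s)$ be the Taylor polynomial of $Q_\alpha(v_\alpha(s))$ of degree $\lceil n_\alpha\rceil$. Its error in that range is at most $e^{-n_\alpha}$. Define
$$W_\alpha=|C_\alpha|\max\big(1,\ |\zeta_\alpha|,\ e^{m_\alpha/2}|\zeta_\alpha Q_\alpha^*|\big),\qquad X=\sum_\alpha\log W_\alpha,$$
where the third entry is omitted for boundary amplifiers.

\subsection{The Reference Network and Its Tuning}
Attach to the root all the amplifiers and two further families.
\begin{itemize}
\item[(E)] Gadgets whose first zeros form a net of density $\asymp n^{1-\kappa/2}$ in $K\cap\{d\ge\eta\}$, with respect to $dA/|s|^2$.
\item[(V)] Evenly spaced V-edges of density $\asymp n^{1-\kappa/2}$ on the scales $\ge2$. We write $x_*$ for the free spin of one of them, of scale about $10$.
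\end{itemize}
Let $f_l$ be the potential of all these pieces. Let $f_A$ be the potential of A-edges with density $r^{0.8}$ on $r\ge2$. Start from $f^{(0)}=-N_0f_A+N_0f_c/p_*+f_l$, and iterate
$$\Xi^{(j)}=\mathcal Bf^{(j)},\qquad f^{(j+1)}=\mathcal D\Xi^{(j)}+\Pot\mathcal R\mathcal D\Xi^{(j)} .$$
For small $\eta_0$ the series converge geometrically. We obtain a continuum family, with layer $\Xi_0=\sum_j\Xi^{(j)}$, whose total potential vanishes on $\Omega$.

This family is positive. The term $-N_0f_A$ contributes to $\Xi_0$ the balayage of a positive measure, with density $\asymp n$. All other contributions to $\Xi_0$ are smaller, once $\eta_0$ and $1/p_*$ are small. The signed A-edge densities are $O_{\eta_0}(n)$, so the core dominates them when $p_*$ is large.

Discretize each one-parameter family by placing a gadget wherever its cumulative mass crosses a half-integer. In Section \ref{sec:wiring} we add fixed \emph{auxiliary V-edges}, forming a forest, with total capacity $T_0\le1$. Their potential is $O(n^{0.1})$ on $\Omega^{++}$, and its real part is at most $T_0(\Re s)_-+n^{0.1}$ everywhere. The result is the \emph{reference network}. Its couplings are summable, since $0.8<1$.

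Let $i$ run over the gadgets attached directly to the root, excluding the chains and the auxiliary edges. With $\delta_i=n(z_0(g_i))^{-c_0}$, put
$$\Psi_i=\tfrac12\log\frac{|g_i|^2+\delta_i^2|f_{-,i}|^2}{1+\delta_i^2},\qquad\Psi=\sum_i\Psi_i+T_0(\Re s)_-,\qquad\Phi=\Psi+X .$$
Each $\Psi_i$ is subharmonic. For a gadget in (E), $\Delta\Psi_i$ includes a bump of mass $\asymp1$ around the first zero, which is much wider than the spacing of the net. Hence (E) contributes
\begin{equation}\label{eq:curv}
\Delta\Psi\gtrsim n^{1-\kappa/2}\br s^{-2}\qquad\text{on }K\cap\{d\ge2\eta\}.
\end{equation}

We record two estimates at radius $R$, with $n=n(R)$ and $|s|\le5R$. The gadgets of scale at most $Rn^{-20\kappa}$ number $O(n^{1-16\kappa})$, and they satisfy $\sum\sqrt{aR}=O(n^{1-6\kappa})$. So if $T'$ is their capacity,
\begin{equation}\label{eq:oldsum}
\text{their }\Psi_i\text{ sum to }T'(\Re s)_-+O(\ell_0).
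\end{equation}
For the other gadgets, Lemma \ref{lem:small} applies with $r=n^{O(\kappa)}$. Since $\kappa\ll c_0$, it shows that
\begin{equation}\label{eq:cluster}
\text{at most }n^{1-c}\text{ of them have }|\hat g_i(s)|\le n^{-c_0/2},\text{ where }c\gg\kappa .
\end{equation}

\begin{lemma}\label{lem:Phi}
We have $\Phi\ge-C\ell_1$ on $\CC$, and $\Phi\le C\ell_1$ on $\Omega$.
\end{lemma}

\begin{proof}
On $\Omega$ the continuum potential is zero. On $K\cap\Omega^+$, Lemma \ref{lem:ops}(2) shows that $-N_0f_A$ contributes a Green potential, which is $\gtrsim nd$. This dominates the contributions of $f_c$ and of $f^{(j)}$, $j\ge1$. It also dominates that of $f_l$, with (E) and (V) regularized as in $\Psi$ and $\log|C_\alpha|$ raised to $\log W_\alpha$. The latter contribution is $O(n^{1-\kappa/2}\log n\cdot\min(1,d/\eta))$, up to $O(\ell_1)$. Outside $\Omega^+$, Proposition \ref{prop:core}(2) dominates all other terms, and leaves a large multiple of $(\Re s)_-$ to spare.

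It remains to compare with the discrete sum. Regularizing only increases the potential, up to $O(\ell_0)$. By \eqref{eq:oldsum} and Lemma \ref{lem:small}(1), discretizing the regularized potential changes it by $O(\ell_0+(\Re s)_-)$. The upper bound follows in the same way, using \eqref{eq:cluster} and \eqref{eq:Q}.
\end{proof}

Define the \emph{tolerance} $\tol=N^{1-2.1\eps}$ on $K\cap\{d>\rho_2\}$, and $\tol=(Nn^{-10\eps})^{1-2.1\eps}$ elsewhere. Let $\Omega^-=\Omega\cap\{d\ge n^{-2}\}$. The following sets of real entire functions vanishing at $0$ are convex, and compact for locally uniform convergence:
\begin{align*}
\mathcal F&=\{F:\ |F|\le e^{\Phi+\tol}\text{ on }\CC,\ \ |F|\le\tfrac12\text{ on }\Omega^-\},\\
\mathcal H&=\{H:\ |H|\le3e^{\Phi+\tol}\text{ on }\CC,\ \ |H|\le\exp(-n^{1-3\kappa/4})\text{ on }\Omega\cap\{d\ge\eta\}\}.
\end{align*}

Let $\mathcal T$ be the compact convex set of pairs of layers $(\Xi',\Xi'')$ such that $\Xi'$ and its density are at most $n^{0.7}$, $|\Xi''|\le n^{\kappa/8}$, and the density of $\Xi''$ is at most $n^{1-\kappa/4}$. Such a pair defines a \emph{tuned network} in three steps.
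\begin{enumerate}
\item Discretize $\Xi_0+\Xi'+\Xi''$ in place of $\Xi_0$.
\item Dilate the V-edges of (V) with scale in $[2,3]$ by a common factor, so that the total capacity is unchanged.
\item Let $f$ be the sum of $\mathcal D(\Xi'+\Xi'')$ and the change of potential in step (2). Add $\mathcal Rf$ to the density of the A-edges before discretizing them.
\end{enumerate}
Let $P$ be the partition function of the tuned network, which is a product. Tuning changes each parameter by at most $n^{-c}$ relative to its scale, for an absolute $c$, and we take $c_0\ll c$. So \eqref{eq:oldsum} and \eqref{eq:cluster} persist, with $\Psi$ kept at its reference value. In particular, $|P|\le e^{\Phi+C\ell_0}$.

\begin{lemma}\label{lem:tune}
There is a continuous map $\mathcal T\times\mathcal F\to\mathcal T$ with the following property. If $(\Xi',\Xi'')$ is fixed by it for a given $F$, then $1-F-P\in\mathcal H$, and $|P|\le e^{C\log^2n}$ on $\Omega^-$.
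\end{lemma}

\begin{proof}
On $\Omega$ write $\log P=\mathcal P(\Xi'+\Xi'')+f_1+f_2$. Here $f_2$ is the error made in discretizing $\mathcal P$, which is $O(\log n)$ on $\Omega^-$ by partial summation. The term $f_1$ collects $f+\Pot\mathcal Rf$, the auxiliary edges, and all other discretization errors, which are $O(\br s^{1/2})$. Thus $|f_1|\le(C\eta_0+o(1))n^{0.7}$ on $\Omega^0$. Let the new $\Xi'$ be $\mathcal Bf_1$.

Put $N'=n^{1-\kappa/2}$. Let $I$ be a Blaschke product for $\Omega$ whose zeros are positive and have counting function $\asymp N'$. It extends across $\Gamma$ by reflection. We have $|I|\asymp1$ where $d\le2/N'$, and $|I|\le e^{-cN'd}$ on $\Omega$. Let $y=f_2-\log(1-F)$, and define
$$y^\flat(s)=y(s)-\frac{I(s)}{2\pi i}\int\frac{y(\xi)}{I(\xi)}\,\frac{s\,d\xi}{\xi(\xi-s)},$$
where the contour is the curve $d=1/N'$ in $\Omega$ and $s$ lies inside it. Outside the contour, the second term alone is the analytic continuation of $y^\flat$. So $y^\flat$ is analytic and $O(\log^2n)$ on $\Omega\cup\{d\le2/N'\}$. Let the new $\Xi''$ be $\mathcal By^\flat$. It is $O(\log^4n)$, with density $O(N'\log^4n)$, so we stay in $\mathcal T$.

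At a fixed point, $\log P-\log(1-F)=y-y^\flat=O(|I|\log^2n)$ on $\Omega^-$. Since $N'\eta=n^{1-5\kappa/8}$, this and Lemma \ref{lem:Phi} give both claims.
\end{proof}

\section{Dividing Among the Amplifiers}\label{sec:division}

We begin with a $\dbar$ estimate. For $R\ge1$, consider on $\Omega^+$ the harmonic function
$$N(R)\,\Re\big[\xi(1+\xi)^{0.8(1-\kappa)-1}\big],\qquad\xi=(s+2)/R .$$
It is comparable to $N(R)\min\big(\br s/R,(\br s/R)^{0.8(1-\kappa)}\big)$. Multiply it by a large constant, and extend it smoothly to a function $\psi_R$ on $\CC$ of the same size. Then $\psi_R\ge3N$ for $|s|\ge R$, and $|\Delta\psi_R|\lesssim N\br s^{-2}$.

\begin{lemma}\label{lem:weight}
Each of $\Psi-X-\psi_R$ and $\Psi-X-\psi_R-|\Re s|$ is within $O(\ell_1)$ of a subharmonic function, uniformly in $R$.
\end{lemma}

\begin{proof}
Let $T_c\le N_0^{1-\kappa+2\eps}$ be the total capacity of the chains. Let $\Psi_V$ be a multiple of the sum of the $\Psi_i$ over the edges of (V) with scale in $[4,8]$, chosen so that its capacity is $T_c$. The multiple is $o(1)$. Put $X_1=X-\Psi_V$.

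If $T_\beta$ is the capacity of the chain $\beta$ and $|s|\ge|z_\beta|$, then
$$\log W_\beta=T_\beta(\Re s)_-+O\big(N_\beta|s/z_\beta|^{1/2}\big).$$
Similarly $\Psi_V=T_c(\Re s)_-+O(T_c\log n)$. Hence $|X_1|\le Nn^{3\eps}$.

Next, $X_1$ oscillates by $O(\ell_1)$ on discs of relative radius $5\eta$. The errors above sum to $O(\ell_1)$ over those $\beta$ with $|z_\beta|\le\br sn^{-1000\eps}$. The remaining $\log W_\beta$ have total relative gradient $Nn^{O(\eps)}$. The error in $\Psi_V$ is $O(\ell_1)$ if $\br s\ge n^{1000\eps}$. For smaller $s$, all but a fraction $\eta^cn^{O(\eps)}$ of the evenly spaced terms of $\Psi_V$ have relative gradient at most $\eta^{-1/2}$.

On $\Omega\cup\{d\le3\eta\}$, the function $X_1$ is within $O(\ell_1)$ of the harmonic function formed from $\log|C_\beta|$ and $\log|g_i|$. Use this harmonic function on $\Omega\cup\{d\le2\eta\}$. Use a mollification of $X_1$ at relative scale $\eta$ on $K\cap\{d\ge3\eta\}$, and join the two by a cutoff. The result has Laplacian $O(Nn^{3\eps}\eta^{-2}\br s^{-2})$, supported where \eqref{eq:curv} holds. Its Laplacian and that of $\psi_R$ are therefore both dominated by the contribution of (E).

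Finally, $|\Re s|=\Re s+2(\Re s)_-$. Up to $O(\log n)$, the term $2(\Re s)_-$ is a further small multiple of the same sum of $\Psi_i$.
\end{proof}

A \emph{generator} is an entire function $\gen=\prod_\beta C_\beta\varphi_\beta$. Each factor $\varphi_\beta$ is one of
$$1,\qquad\zeta_\beta\,(s/2R_\beta)^{p_\beta},\qquad e^{m_\beta/2}\zeta_\beta Q^*_\beta,\qquad1\pm w_\beta^{N_\beta},$$
and all but finitely many are $1$. Its \emph{top} is the last $\beta$ with $\varphi_\beta\ne1$.

\begin{prop}\label{prop:div}
Every $H\in\mathcal H$ can be written, continuously in $H$, as $H=H^{(0)}+\sum_\alpha H^{(\alpha)}$ with real summands, such that:
\begin{enumerate}
\item $|H^{(0)}|\le e^{\Phi-N}$ everywhere, and $|H^{(\alpha)}|\le e^{\Phi-N}$ for $|s|\ge R_\alpha$.
\item $H^{(\alpha)}$ is a sum of at most $n_\alpha^C$ terms $\gen_ih_i$. Each $\gen_i$ is a fixed generator with top $\alpha$, in which $\varphi_\alpha$ is of the second kind. Factors of the fourth kind occur only when $N_\beta\le\log^2n_\alpha$.
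\item Each $h_i$ is entire, and $|h_i|\le e^{\Psi+\ell_\alpha}$ for $|s|\le5R_\alpha$. Either this bound holds with an extra factor $e^{-|\Re s|}$, or $\varphi_\beta=1+w_\beta^{N_\beta}$ whenever $N_\beta\le\frac14\log^2n_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $K\cup\{d\le2\eta\}$ by discs $\Delta_i$ of relative radius $n^{-10}$, with centers $s_i$ and bounded overlap. On each disc we choose a generator $\gen_i$ with $|\gen_i|\ge\exp(X-C(Nn^{-10\eps})^{1-2.1\eps})$, as follows.

For most $\beta$, take the factor that realizes the maximum in $W_\beta(s_i)$. The powers of $s/2R_\beta$ cost only $O(\ell_0)$ in the exponent. If $s_i\in K$ and $d(s_i)\ge\frac23\rho_2$, give the second factor to the deep amplifier from Lemma \ref{lem:amp}(4). Otherwise give it to the boundary amplifier from Lemma \ref{lem:amp}(3). By \eqref{eq:Q}, the third factor is needed only outside $\Omega^+$, and only for deep $\beta$ with $|z_\beta|\le|s_i|/1.3$. So the top has the second factor.

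If $N_\beta\le\log^2n(s_i)$, take instead the larger of $1\pm w_\beta^{N_\beta}$. When $|\Re s_i|>n^{0.7}$, one of $f_\pm$ dominates for such $\beta$, so $w_\beta^{N_\beta}\approx1$ and the sign is $+$.

Add the index $0$, with $\gen_0=\prod C_\beta$. Let $(\chi_i)$ be a smooth partition of unity with $\chi_i$ supported in $\Delta_i$ and $\chi_0$ supported in $\Omega\cap\{d\ge\eta\}$. Solve
$$\dbar v_{ij}=H\,\frac{\chi_j\dbar\chi_i-\chi_i\dbar\chi_j}{\gen_i\gen_j},\qquad v_{ji}=-v_{ij},\qquad\text{and put}\quad h_i=\frac{H\chi_i}{\gen_i}-\sum_j\gen_jv_{ij}.$$
Then each $h_i$ is entire, and $\sum_i\gen_ih_i=H$.

For $i,j\ne0$, the data are supported in $\Delta_i\cap\Delta_j$ and are at most $e^{\Psi-X+C\tol(s_i)}$. Apply H\"ormander's theorem with the weight from Lemma \ref{lem:weight}, taking $R=\br{s_i}n(s_i)^{80\eps}$. This $R$ is smaller than $R_\alpha$ for the tops of both generators, and $\psi_R(s_i)\le\tol(s_i)$. Use the second weight if $|\Re s_i|\le2n^{0.7}$. The weights have polynomially bounded gradients, so the $L^2$ bound yields
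$$|v_{ij}|\le\exp\big(\Psi-X-\psi_R+C\tol(s_i)+C\ell_1\big),$$
with an extra factor $e^{-|\Re s|}$ for the second weight.

For a pair $(0,j)$, the data carry the factor $\exp(-n^{1-3\kappa/4})$, which is smaller than $e^{-CN}$. So we can use $\psi_1$, and the resulting bounds are summable over $j$.

Each $\gen_j$ is bounded by $e^X$, up to the harmless powers of $s/2R_\beta$ and factors $\theta_\beta^{-1}$ with $N_\beta\le\log^2n(s_j)$. If $\gen_i$ has top $\alpha$, then $\tol(s_i)+\ell_1(5R_\alpha)\ll\ell_\alpha$ and $n(s_i)\ge n_\alpha^{1/2}$. Grouping the terms by their tops gives (1)--(3), with $H^{(0)}=\gen_0h_0$. The solutions of minimal norm depend linearly and continuously on $H$. Replacing each $h_i$ by $\frac12(h_i(s)+\overline{h_i(\bar s)})$ makes the summands real.
\end{proof}

\section{Realizing the Quotients by Nonnegative Couplings}\label{sec:wiring}

\subsection{Delay Lines, Readers and Legs}
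An edge of \emph{weight} $J$ between $x$ and $x'$ means the factor $e^{sJ(xx'-1)}$, that is, a coupling $c=2J$. The auxiliary V-edges are of two kinds.

The \emph{delay line} of $\alpha$ is a path $u_0=e_\alpha,u_1,u_2,\dots$ of $O(m_\alpha)$ spins, with edges of weight $\epsilon_\alpha$. For a polynomial $f=\sum f_jv^j$, put
$$[f]_\alpha=\theta_\alpha\sum_jf_j(2R_\alpha\epsilon_\alpha)^{-j}u_j .$$
Given $e_\alpha$, its mean under the weights of the delay line is $\theta_\alpha f(v_\alpha(s))e_\alpha$. The \emph{ports} of $\alpha$ are, for $0\le j\le10m_\alpha$,
$$\text{main: }e^{3\ell_\alpha}[v^{p_\alpha+j}]_\alpha,\qquad\text{minor: }e^{-m_\alpha}[v^j]_\alpha,\qquad\text{reserve: }e^{m_\alpha/2}[Q_\alpha]_\alpha .$$
Each is a nonnegative combination of spins, with total weight at most $\theta_\alpha^{0.9}$.

The \emph{readers} of $\alpha$ are at most $\exp(\lambda_\alpha^{1/2})$ spins. Each is joined to $x_*$ by an edge of weight $k_0e^{-\lambda_\alpha}$, with $1\le k_0\le n_\alpha$. The auxiliary edges then satisfy the bounds stated in Section \ref{sec:base}.

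All remaining couplings are \emph{legs}. Let $x^\circ$ be the configuration in which the gadget spins (including $x_*$) are $-1$, the root and the readers are $+1$, and $u_j=(-1)^j$. A leg of weight $J\ge0$ from a reader $y$ to a spin $x_u$ is the factor
$$e^{sJy(x_u-x_*)}\quad\text{if }x_u^\circ=-1,\qquad\qquad e^{sJ(yx_u-1)}\quad\text{if }x^\circ_u=1 .$$
The first kind moves weight from the edge $yx_*$ to the edge $yx_u$. The legs will be far lighter than the edges of their readers and of the delay lines. So all couplings stay nonnegative, and we have a network.

A leg that ends on the delay line of $\alpha$ is an \emph{$\alpha$-leg}. Switching $\alpha$ off means deleting all $\alpha$-legs. Let $M_\alpha$ be the partition function with only the amplifiers $\beta\le\alpha$ switched on, and let $M^{(\alpha)}$ be the increment caused by switching on $\alpha$.

At radius $R$, with $n=n(R)$, the following spins are \emph{pinned}:
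\begin{itemize}
\item $x_*$, and the spins of the gadgets with reference scale at most $Rn^{-20\kappa}$;
\item the delay spins $u_j$, $j\ge1$, of those $\beta$ with $n_\beta\le n^\eps$;
\item the readers of those $\beta$ with $\lambda_\beta\le\log^{3/2}n$.
\end{itemize}
There are $O(n^{1-16\kappa})$ of them. The legs of a pinned reader end at pinned spins, chain ends or the root.

For the rest of this section, fix $\alpha$, take $R=R_\alpha$, and drop the subscript $\alpha$ from $n,p,m,\ell,L,\lambda,\theta$. An amplifier $\beta<\alpha$ is \emph{young} if $N_\beta\ge N_\alpha^{1-5\eps}$, and \emph{old} otherwise. With $\ell_0=\ell_0(R)$, we have
\begin{equation}\label{eq:youngold}
\sum_{\beta\text{ old}}N_\beta\ll\ell,\qquad\qquad\ell_\beta\gg\ell_0\quad\text{for young }\beta .
\end{equation}

Let $e$ be a configuration of the ends of the old chains, and let $\sigma$ be a configuration of the pinned spins. The couplings among these give the weight $e^{-s\tau(\sigma)}B_\sigma(s)$, where $B_\sigma$ is the product of the factors $\ch(as)$ of the pinned gadgets whose free spin is $+1$.

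The minimum $\tau_-$ of $\tau$ is attained when all pinned spins are $+1$, and the maximum $\tau_+$ is attained at $x^\circ$. In both cases the delay line of each $\beta$ is to be multiplied by $e_\beta$. Indeed, a deviation of $x_*$, of a reader or of a delay spin costs more than all the legs involved. Once these spins are in place, a deviating gadget spin can only move $\tau$ away from the extreme. At the maximum, $B_\sigma=1$.

When $e\equiv1$, all legs contribute zero at both extremes. Then $\tau_-=0$, and $\tau_+$ is the pinned capacity. Each $e_\beta=-1$ shifts the extremes by at most $\theta_\beta^{0.8}$. On $|s|\le5R$, this matters only if $N_\beta\le\frac14\log^2n$. Put
$$\Lambda_e(s)=\exp\Big(\sum_{i\text{ unpinned}}\Psi_i\Big)\max\big(|e^{-s\tau_-}|,|e^{-s\tau_+}|\big).$$
By \eqref{eq:oldsum}, $\Lambda_e=e^{\Psi+O(\ell_0)}$ if $e_\beta=1$ for all these $\beta$. In general,
\begin{equation}\label{eq:Lambda}
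\Lambda_e\ge e^{\Psi-|\Re s|-C\ell_0},\qquad\Lambda_e\prod_{\beta\text{ old}}|C_\beta(1+e_\beta w_\beta^{N_\beta})|\le e^{\Psi+C\ell_0}\prod_{\beta\text{ old}}W_\beta\theta_\beta^{-C}.
\end{equation}
For the second inequality, note that when $e_\beta=-1$ an odd number of links of the chain disagree. The chain then misses both of its own extremes by at least $c/|z_\beta|$, which exceeds $\theta_\beta^{0.8}$.

\subsection{Solving a Linear Equation with Patterns}
Call the smallest pinned V-edge of (V), and about a hundred evenly spaced ones in each dyadic range above it, the \emph{digits}. Each digit is at most half the sum of the smaller digits, up to $O(n^{20\kappa}/R)$. So, with the other spins fixed, the digits make $\tau$ fill an interval with gaps $O(n^{20\kappa}/R)$. By adding a bounded number of the largest V-edges to the digits, we make this interval longer than the effect of any single flip.

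For each $e$, pass from the minimizer of $\tau$ to the maximizer by single flips, and let the digits be arbitrary. This gives a fixed list of configurations $\sigma$, on which $\tau$ is $O(n^{20\kappa}/R)$-dense in $[\tau_-,\tau_+]$. If too few V-edges are pinned, then $R=O(n^{20\kappa})$ and the claim is trivial.

For each point of an $n^{-10}$-net of $|s|\le5R$, let $\mathcal I$ be the set of unpinned gadgets counted in \eqref{eq:cluster}. For every tuning, $\mathcal I$ contains all the unpinned gadgets with a zero within $n^{-9}$ of that point. A \emph{pattern} $\pi=(\sigma,\mathcal I)$ is the event that the pinned spins equal a listed $\sigma$, and that the free spins of $\mathcal I$ equal $-1$. We allow $\mathcal I=\emptyset$. A pattern involves fewer than $p/2$ spins.

Consider functions $Y(s,x)$ that are analytic for $|s|\le5R$. They may depend on $e$ and on all spins except the chain interiors and the delay lines of $\alpha$ and of young or later amplifiers. Expand $Y$ in monomials $x^S$ of the unpinned spins, and let
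$$\|Y\|=\sum_Sn^{C_1|S|}\sup|\text{coefficient of }x^S| ,$$
with $C_1$ a large constant. This is an algebra norm.

Let $\EE_eY$ be the unnormalized expectation given $e$. It includes the weights of all gadgets and auxiliary edges, and of the legs of pinned readers. It omits the chains. Any leg of an unpinned reader is lighter than every power of $1/n$.

Choose a square centered at $0$, of half-side about $3.1R$. Divide it into cells of size $\asymp n^{-10}$, by lines at distance at least $n^{-20}$ from all relevant zeros. Let $\Sigma$ be the $n^{-21}$-neighborhood of these lines within the square. Write $P_u$ for the product of $g_i$ over the unpinned gadgets, times the factors of the unpinned auxiliary edges, which are $1+o(1)$ in total. By \eqref{eq:cluster} and Lemma \ref{lem:small}, on $\Sigma$ we have
$$\log|P_u|=\sum_{i\text{ unpinned}}\Psi_i+O(\ell_0),$$
and inserting an unpinned spin multiplies $P_u$ by at most $n^{C_1}$. By the maximum principle in each cell,
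\begin{equation}\label{eq:Ebound}
|\EE_eY|\le\|Y\|\,\Lambda_e\,e^{C\ell_0}\qquad\text{on the square.}
\end{equation}

\begin{lemma}\label{lem:solve}
Let $\|\varrho\|\le n^{-C_2}$ with $C_2$ a large constant. If $h$ is analytic on the square and $|h|\le\Lambda_e$, then there are functions $q_\pi$, analytic on $|s|\le3R$, such that
$$\sum_\pi q_\pi\,\EE_e[(1+\varrho)\ind_\pi]=h,\qquad\sum_\pi\sup|q_\pi|\le e^{C\ell_0}.$$
\end{lemma}

\begin{proof}
Let $P_{\mathcal I}=\prod_{i\in\mathcal I}g_i$. The response $\EE_e\ind_\pi$ equals $e^{-s\tau(\sigma)}B_\sigma P_u/P_{\mathcal I}$, times $\prod_{\mathcal I}f_-$ and a power of $2$. On $\Sigma$, inserting $\varrho$ changes each response by a relative error of at most $n^{-C_2}$.

Let $B$ be the product of all pinned factors $\ch(as)$, so that $|\log|B||\le\ell_0$ on $\Sigma$. For a meromorphic function $f$, write $f_\square$ for the sum of its principal parts in a cell $\square$. On $\Sigma$, Cauchy's formula bounds $f_\square$ by $n^C\sup_\Sigma|f|$.

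Apply this to $f=he^{s\tau_+}/(P_uB)$ in the cells that meet the negative axis, and put $h_2=e^{-s\tau_+}P_uB\sum f_\square$. Then $h_1=(h-h_2)/B$ is analytic. With $D=e^{-s\tau_-}+e^{-s\tau_+}$, we have on $\Sigma$
$$|h_2|\le e^{C\ell_0}|P_ue^{-s\tau_+}|,\qquad|h_1|\le e^{C\ell_0}|P_uD| .$$

We treat $Bh_1$ first, using the norm $\sup_\Sigma|h_1/(P_uD)|$. Decompose $h_1/(P_uD)=f_\infty+\sum f_\square$, with $f_\infty$ analytic. A cell contains at most one zero $\xi$ of $D$, and this zero is simple and imaginary. The function $D(s)/(s-\xi)$ is an integral of the exponentials $e^{-s\tau}$, $\tau\in[\tau_-,\tau_+]$, against a measure of mass $O(n)$. The function $D$ itself is a sum of two of them. Also $f_\square(s)(s-\xi)P_{\mathcal I}$ is analytic, where $\mathcal I$ belongs to the cell. So $h_1$ is a superposition of terms
$$(\text{analytic function})\cdot e^{-s\tau}P_u/P_{\mathcal I},$$
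and on $\Sigma$ the sum of their absolute values is at most $n^C|P_uD|$ times the norm.

For each $\tau$, choose a listed $\sigma$ with $|\tau(\sigma)-\tau|=O(n^{20\kappa}/R)$. Then $B$ times the corresponding term is an analytic multiple of the response of $(\sigma,\mathcal I)$, because $B_\sigma$ divides $B$. The multiplier is at most $e^{C\ell_0}$ times the norm. This holds on $\Sigma$, hence everywhere by the maximum principle. Inserting $\varrho$ produces an error $B\tilde h_1$, where $\tilde h_1$ is analytic and has norm at most $n^{C-C_2}$ times that of $h_1$. Iteration gives an exact solution.

The function $h_2$ is treated in the same way. We replace $D$ by $e^{-s\tau_+}$ and use only the maximizing configuration, for which $B_\sigma=1$.
\end{proof}

\subsection{Reading a Pattern}
We extend the norm to the delay lines of $\alpha$ and of the young amplifiers. For such a $\beta$, consider a function $Y=Y_0(s)+Y_1(s,u)$ of its delay line. Write the conditional mean of $Y_1$ given $e_\beta$ as $a(s)+\sum a_{\mathfrak p}(s)\,\EE[\mathfrak p\mid e_\beta]$, where $\mathfrak p$ runs over the ports of $\beta$. Let $\|Y\|$ be the infimum, over all such representations, of
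$$\sup|Y_0|+\max\Big(\theta_\beta^{-0.8}\sup|Y_1|,\ \sup|a|+\sum\sup|a_{\mathfrak p}|\Big).$$
Ports have norm at most $1$. A product $Y_1Y_1'$ has supremum at most $\theta_\beta^{1.6}\|Y_1\|\|Y_1'\|$. Expressing its mean through the first minor port shows that
\begin{equation}\label{eq:nil}
\|Y_1Y_1'\|\le\theta_\beta^{0.5}\,\|Y_1\|\,\|Y_1'\| .
\end{equation}
So this is an algebra norm. We use the projective tensor product of these norms with the previous one.

A \emph{monomial} $\mon$ is a product of some old chain ends and of at most one port of each young amplifier. There are at most $\exp(n^{2\eps})$ pairs $(\pi,\mon)$. If the legs of a reader $y$ are summed together with its edge to $x_*$, the exponent takes the form $s\,y\,\Lambda_y$ plus a term free of spins. We call $\Lambda_y$ the \emph{field} of $y$.

\begin{lemma}\label{lem:read}
For each $(\pi,\mon)$ there are at most $\exp(n^{2\eps})$ readers $y$, with fixed legs, and real numbers $q_y$ with $\sum|q_y|\le e^{m/20}$, such that
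$$\Big\|\sum_yq_y\,s\tanh(s\Lambda_y)-(s/2R)^p\,\ind_\pi\,\mon\Big\|\le e^{-3m}.$$
Each fixed leg has weight at most $ne^{-\lambda^3}$. A leg to a port of $\beta$ carries a further factor $e^{-3\ell_\beta}$, or $e^{-10L_\beta}$ if it is the reserve port of a deep amplifier.
\end{lemma}

\begin{proof}
Take the following variables $X_1,\dots,X_{d'}$: the root; the sum of the spins that $\pi$ prescribes to be $+1$; the sum of those it prescribes to be $-1$; and the ports in $\mon$, with the stated factors. An old end is read through its first minor port. Each variable includes the multiple of $x_*$ that the definition of a leg requires. Then $d'\le n^{1.5\eps}$.

Let $J=\lceil10m/\lambda\rceil$, so that $J\ge p$. For each $k\in\{1,\dots,J+1\}^{d'+1}$ take a reader with field
$$\Lambda_k=e^{-\lambda}k_0x_*+e^{-\lambda^3}\sum_ik_iX_i .$$
By interpolation in the two sums, $\ind_\pi\mon$ is a polynomial of degree less than $p$ in $x_*$ and the $X_i$. Since $x_0=1$, we can make it homogeneous of degree $p-1$. The coefficient of $x^{p-1}$ in $\tanh x$ is at least $C^{-p}$ in modulus.

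Lagrange interpolation in each $k_i$ gives weights $q_k$ that prescribe $\sum_kq_kk^j$ for all $j\in\{0,\dots,J\}^{d'+1}$. Choose them so that the Taylor terms of $\sum q_ks\tanh(s\Lambda_k)$, up to degree $J$ in the field, equal $(s/2R)^p\ind_\pi\mon$. The logarithm of $\sum|q_k|$ is
$$O\Big(Jd'+p\lambda^3+L+\sum_{\beta\le\alpha\text{ deep}}L_\beta+\sum_{\beta\text{ old}}N_\beta\Big)=o(m).$$
Here $\sum_{\rm deep}L_\beta=O(L)$, since there are only $O(1)$ deep amplifiers per dyadic scale. The remainder has norm at most $e^{m/20}(n^Ce^{-\lambda})^J\le e^{-3m}$.
\end{proof}

These are all the readers of $\alpha$. They are defined by induction on $\alpha$, and they depend only on the reference gadgets. Their number is at most $\exp(\lambda^{1/2})$, as promised.

\subsection{The Controls}
Let $\mathcal C_\alpha$ be the set of real vectors $c=(c_{j,\pi,\mon})$, $0\le j\le10m$, with $\sum|c_{j,\pi,\mon}|\le e^{-\ell}$. Given $c\in\mathcal C_\alpha$, give each reader $y$ of $(\pi,\mon)$ the additional legs
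\begin{equation}\label{eq:tap}
e^{m/10}[Q_\alpha]_\alpha+e^{3\ell}q_y\sum_jc_{j,\pi,\mon}[v^j]_\alpha .
\end{equation}
\emph{Their weights are nonnegative}, because the coefficients of $Q_\alpha$ dominate the second term. Put
$$Y(c)=e^{3\ell}(s/2R)^p\sum c_{j,\pi,\mon}[v^j]_\alpha\ind_\pi\mon .$$
Its conditional mean involves only main ports of $\alpha$, and $\|Y(c)\|\le e^{-\ell+\ell_0}$.

A \emph{state} consists of a tuning, a function $H\in\mathcal H$, and controls $c_\beta\in\mathcal C_\beta$ for all $\beta$.

\begin{prop}\label{prop:control}
There is a correspondence from states to $\mathcal C_\alpha$, with closed graph and nonempty convex values, such that whenever $c_\alpha$ belongs to the value of its own state,
$$|M^{(\alpha)}-H^{(\alpha)}|\le\exp\big(\Phi+0.7\,\tol\,\ind_K-\ell_\alpha\big)\qquad\text{for }|s|\le R_\alpha .$$
\end{prop}

\begin{proof}
\textbf{Step 1: expansion.} Far later readers pin the readers and delay spins of $\alpha$ and of the young amplifiers. The legs that they use for this have total weight at most $e^{-n^4}$, while all configurations have weight at most $e^{n^3}$. We discard these legs, with negligible error.

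Now sum over the readers of $\alpha$ and of the young amplifiers. Each contributes $\cosh(s\Lambda_y)$. Expand $\log\cosh$ to first order in the legs \eqref{eq:tap}, and use Lemma \ref{lem:read} and \eqref{eq:nil}. Relative to $\EE_e$, the legs contribute the factor
$$(1+\varrho)\,e^{J}\,\big(1+Y(c_\alpha)+Z+Z'+E\big),$$
and $M^{(\alpha)}$ is obtained by deleting the $1$ in the last bracket. The terms are as follows.
\begin{itemize}
\item $\varrho$ is free of the delay lines of $\alpha$ and of the young amplifiers, and $\|\varrho\|\le n^{-C_2}$.
\item $J$ collects the terms with young delay lines. It has norm at most $\sum_{\beta\text{ young}}e^{-\ell_\beta/2}$, by the same expansion applied to each $\beta$.
\item $Z$ comes from the fixed legs of later readers to the main ports of $\alpha$, and $Z'$ from those to its minor and reserve ports. Both have norm at most $e^{-3\ell}$.
\item $E$ has norm at most $e^{-m/4}$. It contains the first term of \eqref{eq:tap}, which is $e^{-0.4m}$ times the reserve port. It also contains the remainder in Lemma \ref{lem:read}, all terms of higher order in the $\alpha$-legs, and the weights that these legs remove from the edges $yx_*$.
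\end{itemize}

\textbf{Step 2: evaluation.} Write $\{Y\}$ for the contribution of $(1+\varrho)Y$ to the partition function. By \eqref{eq:youngold}, \eqref{eq:Lambda} and \eqref{eq:Ebound}, for $|s|\le R$,
\begin{equation}\label{eq:eval}
|\{Y\}|\le\|Y\|\exp\big(\Phi+\tfrac12\tol\,\ind_K+5L\big).
\end{equation}
To see this, note that a port of $\beta$, together with its chain, is bounded by $e^{3\ell_\beta}W_\beta$, with two exceptions.
\begin{itemize}
\item If $|s|>R_\beta$, the ports can be larger by a factor $e^{N_\beta}$. The sum of these $N_\beta$ is at most $N(s)^{1-90\eps}\ll\tol$. On $\Omega$ there is no loss, because $|\zeta_\beta|\le2^{-N_\beta}$ there.
\item The reserve port of a boundary amplifier is not included in $W_\beta$. By \eqref{eq:Q}, it causes a loss only when $s\notin\Omega^+$ and $|s|\ge|z_\beta|$. The loss is at most $e^{N_\beta}$, and these $N_\beta$ sum to $O(Nn^{-8\eps})\ll\tol(s)$.
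\end{itemize}

Consequently $\{e^JE\}$ is well within the bound of the proposition. So is $\{e^JZ'\}$, for the following reasons. A minor port of $\alpha$ gains a factor $e^{-m}$ in \eqref{eq:eval}. For deep $\alpha$, the reserve port has legs of size $e^{-10L}$. For boundary $\alpha$, the reserve port gains $e^{-m/3}$ on the region of \eqref{eq:Q}, and outside that region $5L\le\tol/10$.

\textbf{Step 3: the correspondence.} Let $V=(Y(c_\alpha)+Z)e^J-Y(c_\alpha)$. Assign to the state the set of $c'\in\mathcal C_\alpha$ such that
\begin{equation}\label{eq:corr}
\big|\{Y(c')+V\}-H^{(\alpha)}\big|\le\exp\big(\Phi+\tfrac12\tol\,\ind_K-m\big)\qquad(|s|\le R).
\end{equation}
This set is convex, and the graph is closed. If $c'=c_\alpha$, then Steps 1 and 2 give the stated estimate.

It remains to show that the set is nonempty. Condition on all chain ends and average over everything else. Since $V$ involves $\alpha$ only through main ports, we obtain a sum of terms
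$$(\text{main port of }\alpha)\cdot(\text{young ports})\cdot h_e(s).$$
For each $e$, the sum of the quantities $\sup|h_e|/\Lambda_e$ is at most $e^{C\ell_0}\|V\|$.

The function $H^{(\alpha)}$ has the same form. Up to a bounded analytic factor, a generator factor of the second kind is $e^{-3\ell_\beta}$ times the first main port. For young $\beta$, one of the third kind is the reserve port plus a bounded multiple of a minor port. For old $\beta$, the factors are functions of $s$ and $e_\beta$, of total size at most $e^{\ell_0}$. In particular, $1\pm w_\beta^{N_\beta}$ corresponds to $1\pm e_\beta$. By Proposition \ref{prop:div}(3) and \eqref{eq:Lambda}, the corresponding sum for $H^{(\alpha)}$ is at most $e^{-2\ell+C\ell_0}$.

Apply Lemma \ref{lem:solve} to each coefficient of the difference, for each $e$. Expand the dependence on $e$ in monomials. Then expand each multiplier, times $v_\alpha^{p+j}(s/2R)^{-p}$, in powers of $v_\alpha$. These series converge absolutely at $v_\alpha=1$, because the multipliers are analytic on $|s|\le3R$. The total mass of the coefficients is at most
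$$e^{C\ell_0}\Big(e^{-2\ell}+e^{-\ell}\sum_{\beta\text{ young}}e^{-\ell_\beta/2}\Big)\le e^{-\ell},$$
by \eqref{eq:youngold}. On $|s|\le R$ we have $|v_\alpha|\le0.51$. So discarding the powers above $10m$ makes an error with a gain of $e^{-6m}$ in \eqref{eq:eval}. The real parts of the remaining coefficients form a vector $c'$ satisfying \eqref{eq:corr}.
\end{proof}

\section{Removing the Error}\label{sec:fixed}

Proposition \ref{prop:control} says nothing about $M^{(\alpha)}$ beyond the radius $R_\alpha$. For a given $s$, let $M_{<s}$ be the partition function in which exactly the amplifiers with $R_\alpha<|s|$ are switched on. These form an initial segment of the order.

\begin{lemma}\label{lem:far}
For every state, $|M_{<s}(s)|\le e^{\Phi+\tol/2}$ on $\CC$, and $|M_{<s}(s)/P(s)-1|\le\exp(-c\log^3n)$ on $\Omega^-$.
\end{lemma}

\begin{proof}
For the first bound, take $R=\br s$ and treat every amplifier that is switched on as old. Then use \eqref{eq:Lambda} and \eqref{eq:Ebound}. The loss in the exponent is $O(\ell_0+\sum_{R_\beta<|s|}N_\beta)\ll\tol$.

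For the second bound, $M_{<s}/P$ is the mean of the factor contributed by the legs. The mean is taken under the complex probability measure of the tuned network without legs. Call an amplifier $\beta$ \emph{early} if $e^{2\lambda_\beta}\le|s|$. If there is an early amplifier, then $|s|$ is very large and $\Re s\gtrsim|s|$.

Consider the readers of the early amplifiers and the spins that their legs touch. These spins all equal $+1$, outside a set of total variation at most $\exp(-|s|^{1/5})$. Indeed, there are $|s|^{o(1)}$ of them, their gadgets have scale $|s|^{o(1)}$, and their auxiliary edges have weight at least $|s|^{-1/2}$. The same bound holds after weighting by the early legs. This is because a leg of weight $J$ from $y$ has modulus at most $\exp(2J\Re s\cdot\ind_{y\ne x_*})$, which is absorbed by half of the edge $yx_*$. When all these spins are $+1$, the early legs contribute the factor $1$.

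Every other amplifier has $\lambda_\beta\gtrsim\log n$. So the remaining legs have total weight at most $\exp(-c\log^3n)$. Inserting a spin into the mean costs at most a factor $n^C$. For gadgets this follows from Lemma \ref{lem:small}(3). For the chains that are switched on, it follows from $|w_\beta|^{N_\beta}\le2$, which holds on $\Omega\cap\{|s|>R_\beta\}$. Expanding the exponential completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
Let $r_{\mathcal F}$ and $r_{\mathcal H}$ be continuous retractions of the space of real entire functions onto $\mathcal F$ and $\mathcal H$. On the compact convex set $\mathcal F\times\mathcal H\times\mathcal T\times\prod_\alpha\mathcal C_\alpha$, consider the correspondence
$$F\mapsto r_{\mathcal F}(M-P-H),\qquad H\mapsto r_{\mathcal H}(1-F-P),$$
which acts on $\mathcal T$ by Lemma \ref{lem:tune} and on each $\mathcal C_\alpha$ by Proposition \ref{prop:control}. The functions $M$ and $P$ depend continuously on the state, since the couplings are uniformly summable. By Fan's theorem there is a fixed point.

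At this point, Lemma \ref{lem:tune} gives $1-F-P\in\mathcal H$, so $H=1-F-P$. Put $F'=M-P-H$. Then
$$F'=(M_{<s}-P)+\sum_{R_\alpha\ge|s|}\big(M^{(\alpha)}-H^{(\alpha)}\big)-H^{(0)}-\sum_{R_\alpha<|s|}H^{(\alpha)}.$$
By Lemma \ref{lem:far} and Propositions \ref{prop:div} and \ref{prop:control}, we have $|F'|\le e^{\Phi+\tol}$ on $\CC$.

On $\Omega^-$, the first term is at most $\exp(C\log^2n-c\log^3n)$. The other terms are $o(1)$ in total, because $\Phi\le C\ell_1$ there and $\ell_1\ll\min(\ell_\alpha,N)$ whenever $R_\alpha\ge|s|$. Also $F'(0)=0$. Hence $F'\in\mathcal F$, and so $F=r_{\mathcal F}(F')=F'$. Therefore
$$M=P+H+F=1 .$$
The network contains the A-edges of the core, so some $a_{uv}$ is positive.
\end{proof}

\end{document}
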